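\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Decay of the Full Tower of Internal Excitations of Global Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A global vortex in $2+1$ dimensions carries infinitely many cylindrically
symmetric bound states. Their non-linear decay rate has been computed only for
the first two, and only numerically. We prove that the overlap integral that
controls the emission at twice the frequency of the mode is non-zero for every
one of them, so that the Fermi golden rule condition holds on the whole tower.
We then obtain the asymptotic form of the decay constants,
$\Omega_n\sim C'(1-\omega_n^2)^2$ with $C'>0$. At equal amplitude, the ratio of
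the lifetimes of consecutive modes therefore tends to
$e^{2\sqrt2\pi}\approx 7.2\times10^3$. We also prove the conjecture that there
are no bound states of large azimuthal number $m$, by excluding them for all
$m\ge2$. The arguments are analytic and rest on rational bounds on the vortex
profile.
\end{abstract}

\maketitle

\section{Introduction}

The spontaneous breaking of a global $U(1)$ symmetry produces strings in $3+1$
dimensions and vortices in $2+1$ \cite{VS}. Their cores can vibrate, and the
energy stored in these vibrations is one of the effects that may separate field
theory simulations of axionic strings from the thin string description
\cite{SVP,parametric}. To assess this effect one needs to know which localized
excitations exist and how long they live.

The lowest bound state was found in \cite{GH}. Blanco-Pillado,
Jim\'enez-Aguilar, Queiruga and Urrestilla \cite{BJQU} showed that it is the
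first of an infinite series, with frequencies $\omega_n$ that accumulate at the
mass of the radial field. Adapting the method of \cite{MM}, they derived the
decay law
\be\label{law}
\hat A_n^{-2}(t)=\hat A_n^{-2}(0)+\Omega_n t
\ee
for the amplitude of a mode, and evaluated $\Omega_1$ and $\Omega_2$
numerically. They suggested that the higher modes decay ever more slowly. They
also found no bound states with angular dependence in a numerical scan of
$m<10$, and conjectured that none exist for larger $m$.

The constant $\Omega_n$ is proportional to the square of an oscillatory
integral. The requirement that it does not vanish is known as the non-linear
Fermi golden rule \cite{SW}. It is not automatic: for critical bubbles the
analogous integral has zeros, and there the decay law changes \cite{IM}. For
the single internal frequency of the self-dual local vortex it has been
verified with interval arithmetic \cite{LPPSS}. For the global vortex it was
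listed as an open question by Palacios and Pusateri \cite{PP}, and a mode by
mode computation cannot settle it.

In this paper we prove the following three statements.
\begin{itemize}
\item[(i)] $\Omega_n>0$ for every $n\ge1$.
\item[(ii)] There are constants $C,C'>0$ such that, as $n\to\infty$,
\be\label{main}
1-\omega_n^2\sim C\,e^{-\sqrt2\pi n},\qquad
\Omega_n\sim C'\,(1-\omega_n^2)^2 .
\ee
\item[(iii)] For $m\ge2$ there is no bound state with $0<\omega<1$.
\end{itemize}
The geometric spacing of the frequencies is the familiar behaviour of an
attractive $1/r^2$ potential \cite{Case}, noted for this vortex in \cite{BJQU}
and for the Gross-Pitaevskii vortex in \cite{PAN}. The new results are (i),
(iii) and the law for $\Omega_n$. As in \cite{BJQU}, Eq.~(\ref{law}) itself
comes from second order perturbation theory; our proofs concern its
coefficient.

Section (II) sets up the model and lists the bounds on the profile. Section
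(III) treats the spectrum and proves (iii). In Section (IV) we compute the
decay rate and obtain (i) and (ii). Section (V) compares these results with the
published numerical values, and Section (VI) contains our conclusions. The
estimates are carried out in three appendices. The decimal numbers in them are
values of explicit elementary or Bessel functions, rounded in the safe
direction.

\section{The vortex background}

We consider the Lagrangian
$\partial_\mu\phi^\star\partial^\mu\phi-\frac\lambda4(|\phi|^2-\eta^2)^2$,
whose radial excitation has mass $m_r=\sqrt\lambda\,\eta$. We measure $\phi$ in
units of $\eta$, and lengths and times in units of $\sqrt2/m_r$, so that
\be
\partial_t^2\phi-\nabla^2\phi+(|\phi|^2-1)\phi=0 .
\ee
The quantities $\omega$, $\Omega_n$ and the time in Eq.~(\ref{law}) will
nevertheless be quoted in the units of \cite{BJQU}, where $m_r=1$.

The vortex is $\phi=f(r)e^{i\theta}$, with
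\be
f''+\frac{f'}r-\frac f{r^2}+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1 .
\ee
The solution is unique and increasing, and $rf'\to0$ at infinity \cite{HH}. A
dot will always denote $r\,d/dr$, and we write
\be
x=r^2,\qquad F=f^2,\qquad P=x(1-F),\qquad \sigma=\dot f/f .
\ee
Then $\ddot f=(1-P)f$ and $\dot P=2P-2\sigma(x-P)$. In Appendix
\ref{app-profile} we show that
\be\label{Fb}
F_-\equiv\frac{89}{90}\,\frac{x(x+12)}{(x+6)^2}\ \le\ F\ \le\
F_+\equiv1-\frac{529}{(4x+23)^2},
\ee
\be\label{Pb}
P\le1.56,\qquad P\le1+\frac{6.6}x,\qquad P\ge1\quad(x\ge5/3),\qquad
r^3F'\le6.6,
\ee
\be\label{sb}
\sigma\ge\frac{12-x}{2x+12}\quad(x\le55),\qquad
\sigma\le\frac4{x+4}\quad(x\le10),\qquad
\sigma\le\frac27\quad(x\ge10).
\ee
We set $P_\pm=x(1-F_\mp)$, so that $P_-\le P\le P_+$.

\section{Spectrum of perturbations}

\subsection{The cylindrically symmetric tower}

A perturbation $s(r)e^{i\theta}\cos(\sqrt\mu\,t)$, with $\mu=2\omega^2$, obeys
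\be
Hs=\mu s,\qquad H=-\nabla_r^2+\frac1x+3F-1 .
\ee
We normalize it by $s'(0)=1$. The $n$-th bound state has $n-1$ nodes. With
\be
z=2-\mu=2(1-\omega^2),\qquad y=zx,\qquad w=\dot s,
\ee
the equation becomes
\be\label{mode}
\dot w=-Ns,\qquad N=3P-1-y .
\ee
In Appendix \ref{app-modes} we find
\be\label{zb}
0.343\le z_1\le0.465,\qquad\qquad z_n<\frac1{64}\quad(n\ge2).
\ee
The first bound means $0.767\le\omega_1^2\le0.829$, which improves the estimate
$\omega_1^2>0.666$ of \cite{PP}.

To describe the top of the tower we match solutions at $r_*=z^{-1/4}$. At large
$r$ we have $N=2-y+O(1/x)$, and $1/x$ is integrable with respect to $\log r$.
For $z=0$ the regular solution therefore behaves as
$S\sin(\sqrt2\log r+\delta)+O(1/x)$, with $S>0$. For small $z$ the term $y$ is
at most $\sqrt z$ on $r\le r_*$. By Gronwall's inequality the same expression
gives $s$ and $w$ at $r_*$, up to $O(\sqrt z)$.

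On $r\ge r_*$ the decaying solution is a multiple of $K_{i\sqrt2}(\sqrt z\,r)$,
up to a correction of order $1/r_*^2=\sqrt z$. At small argument
$K_{i\sqrt2}(v)\propto\sin(\sqrt2\log v+\delta')+O(v^2)$. The two phases agree
when
\be
\frac1{\sqrt2}\log z=\delta-\delta'+O(\sqrt z)\pmod\pi ,
\ee
and each further multiple of $\pi$ adds one node. This is the first relation in
Eq.~(\ref{main}).

We will also need the norm $M=\int_0^\infty s^2\,r\,dr$. Eq.~(\ref{mode}) gives
\be
r\frac d{dr}\left[w^2+(2-y)s^2\right]=-2ys^2-6(P-1)sw .
\ee
We integrate this over $\log r$ from $r_*$ to infinity. The bracket equals
$2S^2+O(\sqrt z)$ at $r_*$. Since $s$ and $w$ are uniformly bounded, the last
term contributes $O(\sqrt z)$, and the region $r<r_*$ contributes the same
amount to $zM$. Hence
\be\label{norm}
z_nM_n\longrightarrow S^2 .
\ee

\subsection{Perturbations with angular dependence}

Consider now a perturbation
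$r^{-1/2}[U\cos m\theta+iV\sin m\theta]\,e^{i\theta}\cos(\sqrt\mu\,t)$. The
linearized equations are
\be\label{UV}
U''=p_mU+\frac{2m}xV,\qquad V''+q_mV=\frac{2m}xU,
\ee
\be
p_m=z+\frac{m^2+\frac34-3P}x,\qquad q_m=\mu+1-F-\frac{m^2+\frac34}x .
\ee
The massless component $V$ can propagate at any frequency, so a bound state
would be embedded in the continuum, and positivity of the energy does not
exclude it.\footnote{For the Gross-Pitaevskii linearization, which is a
different operator, embedded eigenvalues were excluded in the symmetric sector
in \cite{CGP}.} We use instead a monotonicity argument of Sonin-P\'olya type
\cite{Szego}. For $m\ge2$ and $0<\mu<2$, Eq.~(\ref{Pb}) gives
\be
p_m>0,\qquad r^3q_m'=2m^2+\frac32-r^3F'>0 .
\ee

Suppose that there is a non-zero square integrable solution. Written as a first
order system, Eq.~(\ref{UV}) has constant coefficients up to integrable terms
$O(1/x)$, with distinct exponents $\pm\sqrt z$ and $\pm i\sqrt\mu$. By
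Levinson's theorem \cite{CL} there is a basis of solutions asymptotic to the
four exponentials. Ours must be the decaying one, so we can normalize it as
\be
(U,U',V,V')=e^{-\sqrt z r}\left[(1,-\sqrt z,0,0)+o(1)\right].
\ee
It follows that $V''+\mu V=(2m/x)e^{-\sqrt zr}[1+o(1)]$. Integrating from
infinity and using $z+\mu=2$, we get $V=(m/x)e^{-\sqrt zr}[1+o(1)]$. Thus
\be\label{cone}
U>0,\qquad U'<0,\qquad V>0
\ee
at large $r$. Let $(r_0,\infty)$ be the largest interval on which this holds,
and define
\be
Q=V'^2+q_mV^2-\frac{4m}xUV,\qquad
Q'=q_m'V^2-4m\left(\frac Ux\right)'V .
\ee
On that interval $Q'>0$ and $U''>0$, while $Q$, $U$ and $U'$ vanish at
infinity.

If $r_0>0$, then $Q(r_0)<0$, $U'(r_0)<0$ and $U(r_0)>0$. Also $V(r_0)\neq0$,
because $Q=V'^2$ at a zero of $V$. So Eq.~(\ref{cone}) extends beyond $r_0$,
which is a contradiction. Therefore $r_0=0$. But then $U$ is positive and
decreasing everywhere, and the perturbation diverges at the origin. This proves
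(iii).

\section{Decay rate of the bound states}

\subsection{The radiated power}

We first recall the argument of \cite{MM,BJQU}. A mode $As\cos(\sqrt\mu\,t)$
sources a second harmonic $g(r)e^{-2i\sqrt\mu t}$ in the radial field,
\be
(H-4\mu)g=-\frac32A^2fs^2 .
\ee
The Goldstone field is not sourced, since a real profile stays real. Let $\psi$
be the regular solution of $H\psi=4\mu\psi$ with $\psi'(0)=1$. Then
$\Psi=\sqrt r\,\psi$ satisfies
\be\label{k}
\Psi''+k^2\Psi=0,\qquad
k^2=9-4z-3F-\frac3{4x}=6-4z+\frac{3P-\frac34}x .
\ee
At infinity it oscillates with wave number $k_\infty=\sqrt{4\mu-2}$ and some
amplitude $\cA$. The outgoing solution for $g$ has modulus $\Delta/\sqrt r$,
where
\be
\Delta=\frac{3A^2|I|}{2\cA k_\infty},\qquad
I=\int_0^\infty\psi f s^2\,r\,dr .
\ee
It carries a power $4\pi\sqrt\mu\,k_\infty\Delta^2$, and the energy of the mode
is $2\pi\mu MA^2$. The amplitude used in \cite{BJQU} is $\hat A^2=2MA^2$, and
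the time there is $\sqrt2$ times ours. The energy balance then gives
Eq.~(\ref{law}) with
\be\label{Omega}
\Omega=\frac{9I^2}{8\cA^2M^2\sqrt{\mu(2\mu-1)}} .
\ee

\subsection{The sign of the overlap}

The integral $I$ is hard to bound directly. For a high mode the source $fs^2$
does not decay until $r\sim z^{-1/2}$, and there are large cancellations
between the oscillations of $\psi$. We perform these cancellations exactly by
subtracting total derivatives.

Since $Hf=2f^3$, for any function $\tau(r)$ we have
\be
(4\mu-H)(f\tau)=f\cL\tau,\qquad
\cL\tau=\left(6-4z+\frac{2P}x\right)\tau+\frac{\ddot\tau+2\sigma\dot\tau}x .
\ee
Applying $\cL$ to $s^2$ and using Eq.~(\ref{mode}) we find
\be\label{id1}
\cL s^2=2(3-z)s^2+\frac{2\Theta}x,\qquad
\Theta=w^2+2\sigma sw+(1-2P)s^2 .
\ee
The function $f\cL s^2$ is orthogonal to $\psi$, so
$(3-z)I=-\int_0^\infty\Psi fr^{-3/2}\Theta\,dr$.

We repeat the step with $\Phi=w^2-s^2$, for which $\dot\Phi=-2(N+1)sw$ and
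\be
x^2\cL(\Phi/x)=(6-4z)x\Phi+\ddot\Phi-(4-2\sigma)\dot\Phi+(4+2P-4\sigma)\Phi .
\ee
Substituting $\dot N=6P-6\sigma(x-P)-2y$ gives
\be\label{id2}
(3-z)\frac\Theta x=\frac12\cL\left(\frac\Phi x\right)+\frac{\cR}{x^2},\qquad
\cR=aw^2-b\,sw-c\,s^2,
\ee
where
\begin{align}
a&=2(P-1+\sigma),\qquad b=2(1-2\sigma)(3P-y),\qquad c=c_0-4(2P-1)y+y^2,
\nonumber\\
c_0&=6x(P-1)+9P^2-4P-2+2\sigma .\label{abc}
\end{align}

Let $j_1<j_2<\dots$ be the positive zeros of $\Psi$, and let
$u=|\Psi'(j_1)|$. We use Eq.~(\ref{id2}) only for $r>j_1$, where the total
derivative leaves one boundary term. The result is the exact formula
\be\label{master}
-(3-z)^2I=(3-z)L+uB+\int_{j_1}^\infty\Psi f\,r^{-7/2}\,\cR\,dr,
\ee
\be
L=\int_0^{j_1}\Psi fr^{-3/2}\Theta\,dr,\qquad
B=\left.\frac{f\,(s^2-w^2)}{2r^{3/2}}\right|_{r=j_1}.
\ee

The first two terms come from the core and are positive. In the third, $\cR$ is
bounded uniformly in $n$, so the integral converges rapidly. In Appendix
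\ref{app-overlap} we prove the following lower bounds, in units of $u$:
\begin{center}
\begin{tabular}{c|ccc|c}
 & $L/u$ & $B$ & last term & $-(3-z)^2I/u$\\ \hline
$n=1$ & $0.031$ & $0.090$ & $-0.143$ & $0.025$\\
$n\ge2$ & $0.055$ & $0.100$ & $-0.218$ & $0.046$
\end{tabular}
\end{center}
For every bound state we therefore have
\be\label{Ineg}
I_n\le-\frac{u_n}{300}<0 ,
\ee
which proves (i).

\subsection{The higher modes}

As $n\to\infty$, the functions $s$ and $\Psi$ and their derivatives converge on
bounded intervals to the solutions with $z=0$. The numbers $j_1$, $u$ and $\cA$
converge to positive limits. Since $\Psi$ and $\cR$ are uniformly bounded, we
can pass to the limit in Eq.~(\ref{master}) by dominated convergence. Thus
$I_n$ has a limit $I_\infty$, and $I_\infty\ne0$ by Eq.~(\ref{Ineg}).
Eqs.~(\ref{norm}) and (\ref{Omega}) now give
\be
\lim_{n\to\infty}\frac{\Omega_n}{(1-\omega_n^2)^2}
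=\frac{9I_\infty^2}{2\sqrt6\,\cA_\infty^2S^4}\equiv C'>0 .
\ee
This completes the proof of (ii). Together with (i), it shows that
$\Omega_n/(1-\omega_n^2)^2$ lies between two positive constants for all $n$.

The scaling has a simple meaning. The radiation is produced in the core, where
all the high modes have the same shape. Only a fraction of order $1-\omega_n^2$
of the energy of the mode is located there, and the power is quadratic in that
energy.

\section{Comparison with numerical results}

The values reported in \cite{BJQU} are $\omega_1^2=0.8133$,
$\omega_2^2=0.9979$, $\Omega_1=0.00218$ and $\Omega_2=2.77\times10^{-7}$. The
frequencies satisfy Eq.~(\ref{zb}). The ratio of the two values of $1-\omega^2$
is about $89$, against the limit $e^{\sqrt2\pi}\approx85$. For the rates one
finds
\be
\frac{\Omega_1}{(1-\omega_1^2)^2}\approx0.0625,\qquad
\frac{\Omega_2}{(1-\omega_2^2)^2}\approx0.063,
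\ee
where the second number has an uncertainty of $5\%$ from the rounding of
$\omega_2^2$. The asymptotic law thus seems to be accurate from the bottom of
the tower, although our derivation does not require this. Extrapolating from
$n=2$, one would estimate $1-\omega_3^2\approx2.5\times10^{-5}$ and
$\Omega_3\approx4\times10^{-11}$.

\section{Conclusions}

We have shown that every cylindrically symmetric bound state of the global
vortex radiates at twice its frequency, so that the law (\ref{law}) has a
non-zero coefficient for the whole tower. The decay constants fall
geometrically, with a ratio that is fixed by the $1/r^2$ tail of the vortex. We
have also excluded bound states with $m\ge2$. This supports the practice of
keeping only symmetric internal modes in the effective action of axionic
strings \cite{KL}.

Two questions remain. The first is the sector $m=1$. There $p_m$ has an
attractive $1/r^2$ tail and the argument of Section (III) does not apply. We
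expect a series of quasi-bound states, but we have not proved that their widths
are non-zero. The second is a rigorous derivation of Eq.~(\ref{law}) from the
full non-linear equation, for which Eq.~(\ref{Ineg}) supplies the
non-degeneracy condition for each individual mode.

\appendix

\section{Bounds on the vortex profile}
\label{app-profile}

We use the method of algebraic barriers, applied in \cite{dPLMWY} to vortices
of winding two and three. The weaker bounds $x/(x+4)<F<x/(x+1)$ are also noted
there. Rational approximations to $F$ were used in \cite{Berloff}.

For $F_*=f_*^2=\gamma\,x(x+e)/(x+d)^2$ a direct computation gives
\be
\left(rF_*(f/f_*)'\right)'
=rff_*\left[F-F_*+\frac{D}{(x+d)^2(x+e)^2}\right],
\ee
\be
D=\left[8d-d^2-(2d-e)x\right](x+e)^2+x(x+d)^2-4d(x+d)(x+e)
-(1-\gamma)x(x+e)^3 .
\ee
If $D\ge0$, the ratio $f/f_*$ has no maximum above $1$, even at the origin. If
$D\le0$, it has no minimum below $1$. Its limit at infinity is $\gamma^{-1/2}$.
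We make four choices:
\begin{center}
\begin{tabular}{c|c|c}
$(\gamma,d,e)$ & $D$ & conclusion\\ \hline
$(1,\frac{23}4,\frac{23}2)$ & $x^3+\frac{23}{16}x^2-2d^2x+d^3>11$ & $F\le F_+$\\
$(\frac{89}{90},6,12)$ & $-\frac x{90}(x^3-54x^2+432x+11448)\le0$ & $F\ge F_-$\\
$(1,\frac52,4)$ & $\frac34x^2+\frac{141}4x+120>0$ & $P\ge1$ for $x\ge5$\\
$(1,\frac{15}4,\frac{13}2)$ & $-\frac{73}{16}x^2+\frac{101}4x+\frac{19695}{64}$
& $x(P-1)\le6.6$ for $x\ge36$
\end{tabular}
\end{center}
The last one is used on $x\ge36$, where $D<0$. The boundary condition there
holds because $F_-(36)>F_*(36)$.

The explicit functions satisfy $P_-\ge1$ on $[5/3,5]$, $P_+\le1.56$ on
$[0,12]$, and $x(P_+-1)\le5.7$ on $[0,36]$. This gives the bounds on $P$ in
Eq.~(\ref{Pb}). Moreover $\dot f=\int_r^\infty f(P-1)\,dr/r\le3.3/x$, so
$r^3F'=2xf\dot f\le6.6$.

For a function $g$ that vanishes linearly at the origin, define $\zeta_g$ by
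$\dot g/g=1-x\zeta_g$. If $\nabla_r^2g-g/x+Kg=0$, then
\be\label{ric}
K=\dot\zeta_g+4\zeta_g-x\zeta_g^2 .
\ee
By Sturm's theorem, $K_1\le K_2$ implies $\zeta_1\le\zeta_2$ and
$g_2/g_2'(0)\le g_1/g_1'(0)$, up to the first zero of $g_2$. We compare with
two explicit families,
\begin{align}
g_{d,p}&=r\left(1+\frac xd\right)^{-p},&
K&=\frac{8pd-4p(p-1)x}{(x+d)^2},\\
h_{d,p}&=\left(1-\frac{(p-1)x}d\right)g_{d,p},&
K&=\frac{8(2p-1)d+4(p-1)(2-p)x}{(x+d)^2}.
\end{align}
The profile has $K=1-F$ and $\sigma=1-x\zeta_f$. Comparing it with $g_{6,3/4}$
on $x\le55$ gives $\zeta_f\le3/(2x+12)$. Comparing it with $g_{4,1/2}$ on
$x\le10$ gives $\zeta_f\ge1/(x+4)$. Finally $\dot\sigma=1-\sigma^2-P<0$ where
$P\ge1$. This proves Eq.~(\ref{sb}).

\section{Bounds on the mode functions}
\label{app-modes}

A mode has $K=3(1-F)-z$. We write $\xi=-w/s=x\zeta_s-1$, which obeys
$\dot\xi=\xi^2+N$.

\subsection{Frequencies and behaviour in the core}

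The function $h_{6,13/8}$ has $K=(108+15x/16)/(x+6)^2$, which is at least
$3(1-F_-)$ for $x\le16$. By Eq.~(\ref{ric}), subtracting $z/4$ from its $\zeta$
lowers $K$ by at most $z$. Hence, for $x<9.6$,
\be\label{lower}
\zeta_s\le\zeta_+-\frac z4,\qquad
\zeta_+=\frac2{9.6-x}+\frac{3.25}{x+6},\qquad
s\ge h_{6,13/8}\,e^{zx/8}.
\ee
In particular, no mode has a node below $r=3.098$. By convexity,
$\zeta_+\le3/4-x/20$ on $[0,1]$ and $\zeta_+\le0.7$ on $[1,4.41]$.

The Rayleigh quotient of $g_{23/4,2}$, with $F\le F_+$, gives
$z_1\ge9/10-64/115>0.343$. The bound $\mu_1\ge\inf(Hg/g)$ for the positive
function $g=g_{6,2}$ gives
\be
z_1\le\sup_x\left[\frac1{30}+\frac{10.8+8x}{(x+6)^2}\right]<0.465 .
\ee

For $n\ge2$ the last node lies beyond $r=3$. There $\chi=\sqrt r\,s$ obeys
$\chi''=[z-(3P-3/4)/x]\chi$. By Eq.~(\ref{Pb}) we have
$(3P-3/4)/x\le1/(4r-12)$, since $r^4-(r-3)(9r^2+79.2)>14$ for $r\ge3$. The
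function $\chi_0=(r-3)e^{-r/8}$ obeys $\chi_0''=[1/64-1/(4r-12)]\chi_0$. Take
$\chi>0$ beyond the last node. If $z\ge1/64$, the Wronskian
$\chi'\chi_0-\chi\chi_0'$ is positive at that node and non-decreasing beyond
it, which is impossible for decaying functions. This proves Eq.~(\ref{zb}).

In the other direction we have the two inequalities
\begin{align}
40-\tfrac54x+0.465\,(x+4)^2&\le3(1-F_+)(x+4)^2 &&(0\le x\le4),\\
\tfrac{520}7+\tfrac{48}{49}x+\tfrac1{64}(x+5)^2&\le3(1-F_+)(x+5)^2
&&(0\le x\le35/3).
\end{align}
The left sides are convex and the right sides concave, so it is enough to check
the end points. Therefore
\be\label{upper}
s\le g_{4,5/4}\quad(\text{all }n,\ x\le4),\qquad
s\le h_{5,10/7}\quad(n\ge2,\text{ up to the first node}),
\ee
with the corresponding lower bounds on $\zeta_s$.

\subsection{The first mode outside the core}

We claim that for $r\ge2$
\be\label{xi1}
\xi_b\equiv\frac{7r}{12}+\frac12-\frac{2.6}r\ \le\ \xi\ \le\ \sqrt y+\frac12 .
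\ee
If the upper bound failed at some point, the excess $\epsilon$ would obey
$\dot\epsilon>\epsilon^2$. It would blow up, and $s$ would have a node.

For the lower bound, note that $z>(7/12)^2$, so
\be
\dot\xi_b-\xi_b^2+y\ge2.78+\frac{5.2}r-\frac{6.76}x\ge3P-1 .
\ee
The last step uses $P\le1.56$ on $[2,3.5]$ and $P\le1+6.6/x$ beyond. Thus a
solution that is below $\xi_b$ at one point stays below it. This contradicts
the decay $e^{-\sqrt zr}$.

Since $s(2)^2\le1/\sqrt2$ by Eq.~(\ref{upper}), integration gives
\be\label{s1}
s^2\le\frac{\sqrt2}r\exp\left[-\frac76(r-2)+2.6-\frac{5.2}r\right]
\le\frac1{\sqrt2}\qquad(r\ge2).
\ee

\subsection{The higher modes outside the core}

Let $n\ge2$. By Eqs.~(\ref{lower}) and (\ref{upper}), the first node $r_1$ lies
in $[3.098,3.42]$, and $\xi>0$ from $x=1.63$ up to it. Since $N\le3.68$, the
quantity $w^2+3.68s^2$ decreases on that interval. At $r=1.5$ we have
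$s^2\le0.5071$ and $\xi\le0.5$. Therefore
\be\label{pre}
w^2\le2\quad(1.5\le r\le r_1),\qquad s^2\le0.156\quad(2.43\le r\le r_1),
\ee
where the second bound comes from the value of $h_{5,10/7}$ at $r=2.43$. After
the node, $sw\ge0$ at least up to $r=3.098\,e^{\pi/(2\sqrt{3.68})}>7$.

Next, for $y\ge3/4$ the mode has no node and
\be\label{xin}
\xi\ge\sqrt{y-3/4}.
\ee
Indeed, here $x\ge48$ and $3P-1<2.42$. Wherever $\xi^2\le y-3/4$ we have
$\dot\xi<1.67$, while the right side of Eq.~(\ref{xin}) has dot derivative at
least $\sqrt3$. If Eq.~(\ref{xin}) failed once, as it would just after a node,
it would fail from then on. Then $\xi$ would grow at most like $\log r$,
contrary to exponential decay.

Now let $\cE=w^2+\nu s^2$ with $\nu=\max(2-y,5/4)$, so that
$\dot\cE\le2(\nu-N)sw$. If $sw>0$, then $y<3/4$, $\nu\le N$ and $\dot\cE\le0$.
If $sw<0$, then
\be
\dot\cE\le6(P-1)|sw|\le\frac{39.6}{\sqrt5}\,\frac{\cE}x .
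\ee
Hence $\cE\le2$ on $[r_1,7]$, and $\cE\le2e^{17.8/98}<2.4$ beyond. In
particular, with $\ell=\log(r/3.098)$,
\be\label{mid}
w^2\le2,\qquad s^2\le2\ell^2\qquad(r_1\le r\le7).
\ee
At a maximum of $y^2s^2$ with $y\ge3/4$ we have $\xi=2$. There $y\le19/4$ and
$s^2\le2.4/5.25$. So for all $r\ge r_1$
\be\label{far}
w^2\le2.4,\qquad s^2\le1.92,\qquad|sw|\le1.08,\qquad y^2s^2\le10.4,\qquad
y|sw|\le5 .
\ee

\section{Estimate of the overlap integral}
\label{app-overlap}

We call $(j_{i-1},j_i)$ the $i$-th lobe, with $j_0=0$. The function $\Psi$ is
positive on the odd lobes. When two values are given, the first is for $n=1$
and the second for $n\ge2$.

\subsection{The scattering state}

The function $\psi$ has $K=9-4z-3F\le k_0^2$, with $k_0^2=7.628,\ 9$. Hence
$\psi\ge2J_1(k_0r)/k_0$ for $r\le1$, and $j_1\ge j/k_0$, where $j=3.8317\ldots$
is the first zero of $J_1$. For an upper bound we use the trial function
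$J_1(jr/R)$ on $(0,R)$, for which the mean of $x$ is $R^2/3$. Since
$F\le8x/23$, we have $j_1\le R$ whenever $j^2/R^2+8R^2/23\le9-4z$.

By Eqs.~(\ref{Fb}) and (\ref{sb}), $2x\sigma F\ge1/2$ on $1.63\le x\le11$, so
$k$ decreases there. Beyond, $(k^2)'\le3/(2r^3)$. The derivative of
$\Psi'^2+k^2\Psi^2$ is $(k^2)'\Psi^2$, and $k^2\ge4.14$ for $r\ge j_1$.
Consequently
\be
|\Psi'|\le1.01\,u\qquad(r\ge j_1).
\ee

The length of a lobe lies between $\pi/\max k$ and $\pi/\min k$. From
Eq.~(\ref{k}), on the second lobe $k^2$ is in $[4.5,5.98]$ for $n=1$ and in
$[6.47,7.41]$ for $n\ge2$. On the third lobe $k^2\le5.18,\ 6.66$. On the later
ones $k^2\le4.87,\ 6.3$. Using also $k^2\ge6-4z$ we obtain
\begin{center}
\begin{tabular}{c|cccc}
 & $j_1$ & $j_2$ & $j_3$ & later lengths\\ \hline
$n=1$ & $[1.387,1.525]$ & $[2.67,3.006]$ & $[4.05,4.55]$ & $[1.42,1.55]$\\
$n\ge2$ & $[1.277,1.33]$ & $[2.43,2.566]$ & $[3.64,3.86]$ & $[1.25,1.29]$
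\end{tabular}
\end{center}

We also need an upper bound on $u$. We have $3F_-+3/(4x)\ge3/2$, so
$k^2\le k_+^2=6.13,\ 7.5$. The quantity $\Psi'^2+k_+^2\Psi^2$ decreases between
the first maximum of $\Psi$ and $j_1$, so $u\le k_+\Psi_{\max}$. With
$k_-^2=6.5,\ 8.4$ we have $K\ge k_-^2$ up to $r=2.166/k_-$, where
$\sqrt rJ_1(k_-r)$ has already reached its first maximum. Since
$\max\sqrt vJ_1(v)<0.8251$, comparison gives
$\Psi_{\max}\le1.6502\,k_-^{-3/2}$. Thus
\be\label{ub}
u\le1.004,\quad0.917 .
\ee

\subsection{The first lobe and the boundary term}

On $x\le1$ we have $-\xi\ge1-3x/4+x^2/20$, $\sigma\ge1-x/4$ and
$P\le x-x^2/4$. It follows that
\be
\Theta/s^2=\xi^2-2\sigma\xi+1-2P\ge(1-x)(4-3x/2).
\ee
Also $\zeta_s\le3/4$, $\zeta_f\le1/4$ and $f'(0)^2\ge89/270$, so
$fs^2\ge0.574\,r^3e^{-7x/8}$. The contribution of $r\le1$ to $L$ is therefore
at least
\be
0.287\int_0^1x(1-x)\,\varphi\,dx,\qquad
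\varphi=\frac{2J_1(k_0r)}{k_0r}\,e^{-7x/8}\left(4-\frac{3x}2\right).
\ee
The $x$-derivatives of each of the three factors alternate in sign on $[0,1]$,
so $d^4\varphi/dx^4\ge0$. The two point Gauss rule, with nodes
$1/2\pm1/\sqrt{20}$ and weights $1/12$, is then a lower bound. The values of
$\varphi$ at the nodes are at least $(2.135,\,0.698)$ for $n=1$ and
$(2.025,\,0.586)$ for $n\ge2$. By Eq.~(\ref{ub}), this contribution exceeds
$0.067u$ in both cases.

On $1\le r\le j_1$ we write $\Theta/s^2=(\sigma-\xi)^2-(2P-1+\sigma^2)$. Here
$\sigma-\xi\ge2-\beta x\ge0$, with $\beta=0.83,\ 0.915$. The second term is
bounded by the concave function $2P_+-1+16/(x+4)^2$, and hence by its tangent
at $x=1$. So
\be
\Theta/s^2\ge(2-\beta x)^2-1.116-0.805(x-1)\ge-5.6\,(r-r_a)_+ ,
\ee
with $r_a=1.04,\ 1$. The last step holds because the polynomial is positive up
to $r_a$ and its slope in $r$ is at least $-5.6$.

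Next, $f\le0.524\,r$ and Eq.~(\ref{upper}) give $fs^2r^{-3/2}\le0.33$. By
concavity, $\Psi\le u(j_1-r)$. This part of $L$ is thus at least
$-0.308(j_1-r_a)^3u$, which exceeds $-0.036u,\ -0.012u$. We conclude that
$L/u\ge0.031,\ 0.055$.

We bound the factors of $B=\frac12(fr^{-3/2})\,s^2(1-\xi^2)$ by
Eqs.~(\ref{Fb}), (\ref{lower}) and (\ref{upper}). Each bound is weakest at the
largest allowed value of $j_1$. For $n=1$ we get $fr^{-3/2}\ge0.366$,
$s^2\ge0.562$ and $|\xi|\le0.348$. For $n\ge2$ we get $0.411$, $0.508$ and
$0.192$. Hence $B\ge0.090,\ 0.100$.

\subsection{The remainder for $j_1\le r\le2.1$}

For $x\ge1.63$, Eqs.~(\ref{Fb})--(\ref{sb}) give $0\le a\le2$. The coefficient
$c$ increases with $P$, because $\partial c/\partial P=6x+18P-4-8y>0$. It can
also be written as
\be\label{csq}
c=(y-4P+2)^2+6x(P-1)-7P^2+12P-6+2\sigma .
\ee

On $1.63\le x\le4.41$ the concavity of $P_-$ gives $P\ge0.74+0.15x$. We also
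have $\sigma\ge0.364$, and therefore $b\le2.6$. Inserting these bounds, and
using Eq.~(\ref{lower}) for $\xi$,
\begin{align}
n=1:&\qquad c\ge0.76x^2-1.06x+0.68,&\xi&\le0.615x-1,\\
n\ge2:&\qquad c\ge1.08x^2-0.2x+0.68,&\xi&\le0.7x-1 .
\end{align}
In both cases $2\xi^2+2.6\,\xi<c$ when $\xi\ge0$. Negative $\xi$ can occur only
for $n=1$, where $x\ge1.92$. Then $\xi\ge-0.19$ by Eq.~(\ref{upper}), and
$b\ge-3.3$, so $a\xi^2+b\xi<0.71<c$. Thus
\be
\cR=s^2(a\xi^2+b\xi-c)\le0\qquad(j_1\le r\le2.1).
\ee
This interval belongs to the second lobe, so its contribution to
Eq.~(\ref{master}) is non-negative.

\subsection{The remainder for the first mode}

Let $r\ge2.1$ and $v=\sqrt y$. The ratio $\cR/s^2$ is convex in $\xi$, which
lies in $[0,v+1/2]$ by Eq.~(\ref{xi1}). It equals $-c$ at one end. At the other
end it equals
\begin{align}
G={}&-v^4-2v^3+(10P-7)v^2+(8P-2)v+\tfrac32+\tfrac{15}2P-9P^2-6x(P-1)\nonumber\\
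&+\sigma\left[4v^3+4v^2-(12P-2)v-6P-\tfrac32\right].
\end{align}
Since $6x\ge12.9v^2$, we have $\partial G/\partial P\le-2.9v^2+8v-10.5<0$.

On the rest of the second lobe, $4.41\le x\le9.04$, we have $P\ge1.36$, and
$c>0$ by Eq.~(\ref{csq}). We set $P=1.36$ in $G$. Its first four terms are at
most $16.41$, so
\be
G\le11.47-2.16x+\sigma\left[4v^3+4v^2-14.32v-9.66\right].
\ee
For $v\le1.75$ the bracket is negative. For $v>1.75$ we have $x>6.585$ and
$\sigma<0.378$, and the bracket is below $12.4$. In both cases $G\le2$, so
$\cR\le1.42$ by Eq.~(\ref{s1}).

For $r\ge4.05$ we have $v\ge2.37$ and $\sigma\le2/7$. Setting $P=1$ gives
$c\ge(y-2)^2-1>0$ and
\be
G\le-v^4-\tfrac67v^3+\tfrac{29}7v^2+\tfrac{22}7v<0 .
\ee
So $\cR\le0$ on all the later even lobes.

The odd lobes lie in $r\ge2.67$. There
$-\cR/s^2\le c+2(y-3P)_+(v+1/2)$, and this expression increases with $P$.
Setting $P=1.56$,
\be
-\cR/s^2\le14.4+3.36x-8.48y+y^2+2(y-4.68)_+\left(v+\tfrac12\right)\le9+0.3x^2 .
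\ee
The middle expression is convex in $z$, so the last inequality needs to be
checked only for $z=0.343$ and $z=0.465$. The product of $9+0.3x^2$ with the
first bound in Eq.~(\ref{s1}) has its maximum near $r=3.2$, where it is below
$11.8$. Hence $\cR\ge-12$.

\subsection{The remainder for the higher modes}

On the rest of the second lobe, $4.41\le x\le6.59$, we have $P\ge1.41$ and
$\sigma\ge0.214$. These give $0\le b\le5.36$ and $c\ge20.3$. Completing the
square and using Eq.~(\ref{pre}), $\cR\le(a+b^2/4c)w^2\le4.71$.

For $x\ge5.9$ we have $c_0\le48$. Indeed, the pair $(x(P-1),P)$ is bounded by
$(5.02,1.56)$ for $x\le10$, by $(5.7,1.51)$ for $10\le x\le36$, and by
$(6.6,1.19)$ beyond. On lobes 3, 4 and 5 we have $y<1$, so $0<c\le48$ and
$0\le b\le6P$.

On lobe 3, before the node, $sw\le0$ and Eq.~(\ref{pre}) gives
$-\cR\le48s^2\le7.5$. After the node $\ell\le0.22$, and Eq.~(\ref{mid}) gives
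$-\cR\le96\ell^2+18.8\ell\le9$.

On lobe 4 we have $sw\ge0$, so $\cR\le aw^2\le4$.

On lobe 5 we have $b\le7.7$. Maximizing the two terms separately,
\be
-r^{-7/2}\cR\le r^{-7/2}\left(96\ell^2+15.4\ell\right)\le0.112 .
\ee

On the later lobes $r\ge6.14$, and Eq.~(\ref{far}) gives $|b\,sw|\le10$. Also
$-1\le c\le48+y^2$, by Eqs.~(\ref{csq}) and (\ref{abc}). Hence
\be
-113\le\cR\le17 .
\ee
This is the uniform bound used in Section (IV).

\subsection{Sum over the lobes}

For any function $h$, the integral of $(h''+k^2h)|\Psi|$ over a lobe equals the
sum of $h|\Psi'|$ at its two ends. With $h=r^{-7/2}$ and $P\ge1$ this gives
\be
W_i\equiv\frac1u\int_{j_{i-1}}^{j_i}r^{-7/2}|\Psi|\,dr
\le\frac{1.01\,\big(j_{i-1}^{-7/2}+j_i^{-7/2}\big)}{6-4z+18/j_i^2}.
\ee
We drop the term $18/j_i^2$ for $i\ge4$, and bound the tails of the infinite
sums by integrals. With $h=1$ we get $\int|\Psi|\,dr\le0.341u$ on lobe 5 for
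$n\ge2$. On the part $r>2.1$ of the second lobe we use instead
$|\Psi|\le1.01u(j_2-r)$.

Since $f\le1$, the negative contributions to the last term of
Eq.~(\ref{master}) are bounded, in units of $u$, as follows:
\begin{center}
\begin{tabular}{c|l|c|c|c}
 & lobes & bound & weight & loss\\ \hline
$n=1$ & $2\ (r>2.1)$ & $\cR\le1.42$ & $0.0205$ & $0.030$\\
 & $3$ & $\cR\ge-12$ & $0.0080$ & $0.096$\\
 & $5,7,\dots$ & $\cR\ge-12$ & $0.0014$ & $0.017$\\ \hline
$n\ge2$ & $2\ (r>2.1)$ & $\cR\le4.71$ & $0.0065$ & $0.031$\\
 & $3$ & $\cR\ge-9$ & $0.0079$ & $0.072$\\
 & $4$ & $\cR\le4$ & $0.0026$ & $0.011$\\
 & $5$ & $r^{-7/2}\cR\ge-0.112$ & $0.341$ & $0.039$\\
 & $6,8,\dots$ & $\cR\le17$ & $0.00075$ & $0.013$\\
 & $7,9,\dots$ & $\cR\ge-113$ & $0.00046$ & $0.052$
\end{tabular}
\end{center}
The totals are $0.143$ and $0.218$. Since $3-z\ge2.535,\ 2.984$, the first two
terms of Eq.~(\ref{master}) add up to at least $0.168u,\ 0.264u$. This proves
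the table in Section (IV), and with it Eq.~(\ref{Ineg}).

\begin{thebibliography}{99}
\bibitem{VS} A. Vilenkin and E. P. S. Shellard, {\it Cosmic Strings and Other
Topological Defects} (Cambridge University Press, 1994).
\bibitem{SVP} A. Saurabh, T. Vachaspati and L. Pogosian, arXiv:2001.01030.
\bibitem{parametric} J. J. Blanco-Pillado, D. Jim\'enez-Aguilar, J. M. Queiruga
and J. Urrestilla, JCAP {\bf 04}, 043 (2023), arXiv:2212.06194.
\bibitem{GH} M. Goodband and M. Hindmarsh, arXiv:hep-ph/9503457.
\bibitem{BJQU} J. J. Blanco-Pillado, D. Jim\'enez-Aguilar, J. M. Queiruga and
J. Urrestilla, JCAP {\bf 10}, 047 (2021), arXiv:2107.02215.
\bibitem{MM} N. S. Manton and H. Merabet, Nonlinearity {\bf 10}, 3 (1997).
\bibitem{SW} A. Soffer and M. I. Weinstein, Invent. Math. {\bf 136}, 9 (1999).
\bibitem{IM} T. Inagaki and Y. Murakami, arXiv:2609.15056.
\bibitem{LPPSS} J. L\"uhrmann, J. M. Palacios, F. Pusateri, W. Schlag and
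S. Shahshahani, arXiv:2608.10608.
\bibitem{PP} J. M. Palacios and F. Pusateri, arXiv:2409.04393.
\bibitem{Case} K. M. Case, Phys. Rev. {\bf 80}, 797 (1950).
\bibitem{PAN} E. Papoutsis, N. Apfel and N. Navon, arXiv:2603.05505.
\bibitem{HH} R.-M. Herv\'e and M. Herv\'e, Ann. Inst. H. Poincar\'e C
{\bf 11}, 427 (1994).
\bibitem{CGP} C. Collot, P. Germain and E. Pacherie, arXiv:2503.02953.
\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials} (American
Mathematical Society, 1975), Sec. 7.31.
\bibitem{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary
Differential Equations} (McGraw-Hill, 1955), Ch. 3, Theorem 8.1.
\bibitem{KL} H. Kim and S. J. Lee, arXiv:2612.31357.
\bibitem{dPLMWY} M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang,
arXiv:2608.04976.
\bibitem{Berloff} N. G. Berloff, J. Phys. A {\bf 37}, 1617 (2004).
\end{thebibliography}

\end{document}
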